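\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\title{The monochromatic James-Hopf map by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the $K(n)$-local James-Hopf map acts on Morava $E$-cohomology as the trace divided by $p$, up to a unit. The proof counts orbits in a finite set, and shows that the unit is $-1$. We then read off the monochromatic Hopf invariants of the $\beta$ family from a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

The James-Hopf map measures the first obstruction to desuspending a stable homotopy class. The Bousfield-Kuhn functor turns it into a map of spectra, which can be studied one chromatic height at a time. Wang \cite{wang} found the effect of this map on Morava $E$-cohomology at every height. At height two and $p\geq5$, he deduced that the monochromatic stable Hopf invariant of $\beta_{k/j,i}$ is $\beta_{k-j/i}$.

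Wang's proof starts from the comparison, due to Behrens and Rezk \cite{br}, between the Bousfield-Kuhn functor and topological Andr\'e-Quillen cohomology. It continues with Kuhn's formula for the diagonal of $\Omega^\infty\Sigma^\infty X$, the invertibility of the $K(n)$-local norm map, an induction over partitions, and a double coset computation of the norm. Behrens and Rezk give a dual description of the map, as part of their computation of the Goodwillie tower of an odd sphere. This too rests on the comparison theorem.

This paper proves Wang's theorems without these ingredients. The trace formula will come from formal properties of the Bousfield-Kuhn functor, the Thom isomorphism, and the character theory of symmetric groups.

\subsection{Background and notation}

Throughout, $p$ is a prime and spectra are $p$-local. We write $Q=\Omega^\infty\Sigma^\infty$, $D_pZ=(Z^{\wedge p})_{h\Sigma_p}$ and $B=\Sigma^\infty B\Sigma_p$. The component of the base point in $QS^0$ is $Q_0S^0$.

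\subsubsection{Morava $E$-theory of symmetric groups}\label{sym}

Let $E=E_n$ be Morava $E$-theory of height $n\geq1$, with $E_*=\mathbb{Z}_p[[u_1,\dots,u_{n-1}]][u^{\pm1}]$. Its formal group law $F$ is $p$-typical, and
$$[p](\xi)=p\xi+_Fv_1\xi^p+_F\dots+_Fv_n\xi^{p^n}.$$
Define $q$ by $[p](\xi)=\xi q(\xi^{p-1})$, and let $q_0$ be its Weierstrass polynomial. It has degree $d=1+p+\dots+p^{n-1}$. By the roots of $q$ we mean the roots $x_1,\dots,x_d$ of $q_0$ in an extension of $E^*$.

The module $E^*(B\Sigma_m)$ is finite free and concentrated in even degrees for every $m$, and
$$A:=E^*(B\Sigma_p)=E^*[[x]]/(xq(x))=E^*[x]/(xq_0(x)),$$
where $x$ restricts to $\xi^{p-1}$ on $B\mathbb{Z}/p$; see \cite{str98}. Thus $E^*B=xA$ and $\bigcap_kx^kA=0$. The trace of the $E^*$-algebra $A$ is $\Tr(f)=f(0)+\sum_\nu f(x_\nu)$.

Put $\Lambda=\mathbb{Z}_p^n$. We use Theorems C and D of \cite{hkr}. The first provides a faithfully flat $p^{-1}E^0$-algebra $C$ such that, naturally in the finite group $\Gamma$, the algebra $C\otimes_{E^0}E^0(B\Gamma)$ is the algebra of $C$-valued functions on conjugacy classes of homomorphisms $\sigma:\Lambda\to\Gamma$. The function attached to a class is its character. The second is the induction formula. For a finite $\Gamma$-set $X$, the transfer of $a\in E^0(X_{h\Gamma})$ to $B\Gamma$ has character
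\begin{equation}\label{ind}
\sigma\longmapsto\sum_{s\in X^{\sigma(\Lambda)}}(a|_{B\Gamma_s})(\sigma),
\end{equation}
where $\Gamma_s$ is the stabilizer of $s$.

For $\Gamma=\Sigma_m$, a character is a function on isomorphism classes of $\Lambda$-sets with $m$ elements. By freeness, a class in $E^0(B\Sigma_m)$ is determined by its character.

\subsubsection{The James-Hopf map}\label{james}

Let $j_p:QS^1\to QD_pS^1$ be adjoint to the projection in the Snaith splitting. There is a standard $p$-local equivalence $\Sigma^\infty D_pS^1\simeq\Sigma B$, under which the natural map $\Sigma D_pS^0\to D_pS^1$ becomes the suspension of the projection $\Sigma^\infty B\Sigma_{p+}\to B$. The James-Hopf map of this paper is the loop map
$$H=\Omega j_p:QS^0\to\Omega^\infty B.$$

We recall its classical description \cite{cmt78,kuhn82}. In the configuration space model for $QZ$, the James-Hopf map takes a labeled configuration to the sum of its subconfigurations with $p$ elements. This formula makes sense for every based space $Z$ and is compatible with suspension. Hence the restriction of $H$ along the standard map $\iota_m:B\Sigma_m\to QS^0$ is adjoint to
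\begin{equation}\label{subsets}
\Sigma^\infty B\Sigma_{m+}\xrightarrow{\ tr\ }\Sigma^\infty B(\Sigma_p\times\Sigma_{m-p})_+\longrightarrow\Sigma^\infty B\Sigma_{p+}\longrightarrow B,
\end{equation}
which is read as zero for $m<p$. The first map is the transfer for the $\Sigma_m$-set of $p$-element subsets of $\{1,\dots,m\}$. The multiplicative form of the Snaith splitting, which is used in \cite{wang}, agrees with the classical one \cite{kuhn06}.

As a stable cohomotopy class, $\iota_m$ is the transfer of $1$ for the $\Sigma_m$-set $\{1,\dots,m\}$. The Barratt-Priddy-Quillen theorem \cite{bp72} says that the maps $\iota_m-m$ induce a homology equivalence $\operatorname{hocolim}_mB\Sigma_m\to Q_0S^0$.

\subsubsection{The Bousfield-Kuhn functor}

Let $\Phi$ be the $K(n)$-local Bousfield-Kuhn functor from based spaces to spectra \cite{kuhn08}. There is a natural equivalence $\Phi\Omega^\infty\simeq L_{K(n)}$. The functor commutes with $\Omega$ and with finite products, and it depends only on the component of the base point. We need nothing else about it. Set
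$$jh=\Phi(H):L_{K(n)}\mathbb{S}\to L_{K(n)}B.$$

Let $G$ be a $K(n)$-local spectrum. A class $\alpha\in\widetilde{G}^0(QS^0)$ is a based map $QS^0\to\Omega^\infty G$. Equivalently, it is a natural operation from stable cohomotopy $\pi^0$ to $G^0$ with $\alpha(0)=0$. Define $\ell(\alpha)\in\pi_0G$ to be the composite
$$\mathbb{S}\to L_{K(n)}\mathbb{S}\xrightarrow{\Phi(\alpha)}G.$$
Then $\ell$ is additive, is natural for maps of spectra $G\to G'$, and kills any class that vanishes on $Q_0S^0$. For the Hurewicz map $h:QS^0\to\Omega^\infty E$, and for $J_f=\Omega^\infty f\circ H$ with $f\in E^0B$, we have
\begin{equation}\label{ell}
\ell(h)=1,\qquad \ell(J_f)=jh^*(f).
\end{equation}

\subsubsection{Hopf invariants at height two}\label{cells}

For the applications, $n=2$ and $p$ is odd. Let $M_2$ be the fiber of $L_2\to L_1$. We have $M_2X\simeq X\wedge M_2\mathbb{S}\simeq M_2L_{K(2)}X$, so $jh$ induces a map $M_2\mathbb{S}\to M_2B$. We also have
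$$E_{*-2}M_2\mathbb{S}=\mathcal{M}:=E_*/(p^\infty,v_1^\infty).$$

The spectrum $B$ has one cell in each of the dimensions $m|v_1|-1$ and $m|v_1|$ for $m\geq1$, where $|v_1|=2(p-1)$. Let $B^{(m)}$ be its $m|v_1|$-skeleton. The quotient $W_m=B^{(m)}/B^{(m-1)}$ is a mod $p$ Moore spectrum. Since $\mathcal M$ is $p$-divisible, pinching to the top cell identifies $E_*M_2W_m$, up to a shift, with the kernel of $p$ on $\mathcal{M}$. This kernel is $E_*/(p,v_1^\infty)$, with $a/v_1^b$ corresponding to $a/pv_1^b$.

Put $y=-x$. The spectrum $B$ is a summand of $\Sigma^\infty B\mathbb{Z}/p$, where $y$ restricts to $-\xi^{p-1}$. So $y^m$ vanishes on the skeleta of dimension less than $m|v_1|$, and its leading term in the Atiyah-Hirzebruch spectral sequence is a generator of $H^{m|v_1|}(B;\mathbb{Z}_{(p)})=\mathbb{Z}/p$. We normalize the cells by these generators. Then the restriction of $y^m$ to $B^{(m)}$ is the pinch map to the top cell, followed by the unit of $E$.

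A nonzero class in $E_*M_2B$ has \emph{filtration} $m$ if $m$ is least such that the class lifts to $E_*M_2B^{(m)}$. It is \emph{detected} by the image of a lift in $E_*M_2W_m$, which is nonzero by minimality. To get the \emph{monochromatic stable Hopf invariant} of $\beta\in\pi_*M_2\mathbb{S}$, we lift $jh_*\beta$ to the lowest possible skeleton of $B$ and project to the top cell of that skeleton.

\subsection{Statement of the main results}

The following are Theorems 1.1--1.3 of \cite{wang}. The first is the main one, and the others are its applications.

\begin{thm}\label{trace}
For every prime $p$, every height $n\geq1$ and every $f\in E^*B=xA$,
$$jh^*(f)=-\frac1p\Tr(f)=-\frac1p\sum_{\nu=1}^df(x_\nu).$$
\end{thm}

\begin{thm}\label{homology}
Let $n=2$ and let $p$ be odd. Let $i\geq0$ and $j\geq1$ with $p^i\mid j$, and let $k$ be an integer. Then $jh_*(v_2^k/p^{i+1}v_1^j)\in E_*M_2B$ has filtration $pj+i+1$ and is detected by $v_2^{k-j}/v_1^{i+1}$. The same holds if the numerator $v_2^k$ is replaced by a homogeneous element congruent to it modulo $(p,v_1^{i+1})$.
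\end{thm}

\begin{thm}\label{homotopy}
Let $p\geq5$. The element $\beta_{k/j,i}\in\pi_*M_2\mathbb{S}$ has monochromatic stable Hopf invariant $\beta_{k-j/i}$, carried by the top cell of $W_{pj+i}$.
\end{thm}

\begin{rem}
In \cite{wang}, Theorem \ref{trace} is stated up to an unspecified unit. The definition of the $\beta$ elements is recalled in Section \ref{beta}.
\end{rem}

\subsection{Outline of the proof}

By \eqref{subsets}, the James-Hopf map records the $p$-element subsets of a finite set $X$. The total power operation $P$ records the maps from a $p$-element set to $X$. Now an equivariant map from a transitive $\Lambda$-set with $p$ elements is either constant or injective, and the injective ones come in groups of $p$ with the same image. In terms of characters, this says that
$$\Tr(fP)=\Tr(f)\,h+p\,J_f.$$
Each double looping of $P$ contributes an Euler class, so $\ell(P)=0$. Applying $\ell$ gives $0=\Tr(f)+p\,jh^*(f)$, which is Theorem \ref{trace}.

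The ideas that are combined here have the following sources. The relation between Hopf invariants and the $p$-th power minus the diagonal goes back to Segal's approach to the Kahn-Priddy theorem \cite{seg74}. Recent treatments are due to Klein \cite{kl26} and Balderrama \cite{bal26}, and our identity is a character version of this relation. Kuhn \cite{kuhn89} and Clausen and Mathew \cite{cm17} applied $\Phi$ to the Kahn-Priddy theorem in order to split the transfer. The closest precedent for our method is Rezk's computation of the logarithm \cite{rez06}, which evaluates $\Phi$ on unstable operations by means of $QS^0$, power operations and characters. We do not use his formula. The Euler class in a looped power operation is classical, and the relation of $\Phi$ to highly looped operations is studied in \cite{sw08}.

For the applications we follow Wang in pairing with powers of $x$, in examining $q_0$ modulo $p$, and in passing to homotopy by sparseness. He expands the power sums of the roots by Newton's identities and estimates the valuations of the coefficients case by case. We replace that analysis by a geometric series, which terminates modulo $(p^{i+1},v_1^j)$.

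\subsection{Organization of the paper}

Section \ref{power} shows that $\ell(P)=0$. Section \ref{count} contains the orbit count and finishes the proof of Theorem \ref{trace}. Theorem \ref{homology} is proved in Section \ref{series}, and Theorem \ref{homotopy} in Section \ref{beta}.

\section{The behavior of the power operation under looping}\label{power}

For a based space $Y$ and a map $z:\Sigma^\infty Y\to\mathbb{S}$, let $P(z)$ be the stable composite
$$B\Sigma_{p+}\wedge Y\xrightarrow{\text{diagonal}}D_pY\xrightarrow{D_pz}D_p\mathbb{S}\longrightarrow\mathbb{S}\longrightarrow E.$$
This is the total power operation of stable cohomotopy, followed by the Hurewicz map. It defines a class $P\in\widetilde{G}^0(QS^0)$, where $G=E^{B\Sigma_{p+}}$ is the $K(n)$-local function spectrum with coefficient ring $A$.

\begin{lem}\label{zero}
$\ell(P)=0$.
\end{lem}
\begin{proof}
Let $V$ be the reduced complex permutation representation of $\Sigma_p$. Let $e\in A$ be its Euler class, moved to degree zero by a power of $u$. It restricts to zero on a point, so $e\in xA$.

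Fix $k\geq1$, put $Y=\Omega^{2k}QS^0$, and let $z:S^{2k}\wedge Y\to QS^0$ be the evaluation map. The diagonal in the definition of $P(z)$ factors as
$$B\Sigma_{p+}\wedge S^{2k}\wedge Y\longrightarrow (D_pS^{2k})\wedge Y\longrightarrow D_p(S^{2k}\wedge Y).$$
Here $D_pS^{2k}=(B\Sigma_p)^{kV}\wedge S^{2k}$, and the first map is induced by the zero section of $kV$. By the Thom isomorphism, $P(z)$ is a multiple of $e^k$ in $\widetilde{G}^0(S^{2k}\wedge Y)$.

The adjoint of $P(z)$ is $\Omega^{2k}P$. So $\Omega^{2k}P$ factors through $\Omega^{2k}\Omega^\infty$ of the map $e^k:G\to G$. As $\Phi$ commutes with $\Omega$, the map $\Phi(P)$ factors through $e^k:G\to G$. Hence $\ell(P)\in\bigcap_kx^kA=0$.
\end{proof}

\section{Determination of the James-Hopf map by characters}\label{count}

Both sides of Theorem \ref{trace} are $E^*$-linear, so we fix $f\in xA$ of degree zero. Since $A$ is finite free, $G$ is a finite sum of copies of $E$, and $G^*(Y)=E^*(Y)\otimes_{E^*}A$. The linear form $a\mapsto\Tr(fa)$ is therefore induced by a map of spectra $G\to E$. We write $\Tr(fP)\in\widetilde{E}^0(QS^0)$ for the image of $P$ under this map.

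\begin{prop}\label{identity}
The class $\Delta=\Tr(fP)-\Tr(f)\,h-p\,J_f$ vanishes on $Q_0S^0$.
\end{prop}
\begin{proof}
We first restrict along $\iota_m:B\Sigma_m\to QS^0$ and compute characters. The restriction of $h$ is the transfer of $1$ for the $\Sigma_m$-set $\{1,\dots,m\}$. Transfers commute with smash powers, so the restriction of $P$ is the transfer of $1$ for the $\Sigma_m\times\Sigma_p$-set $\{1,\dots,m\}^p$. The restriction of $J_f$ is given by \eqref{subsets}. Let $X$ and $T$ be $\Lambda$-sets with $m$ and $p$ elements. Then \eqref{ind} gives
$$h(X)=|X^\Lambda|,\qquad P(X,T)=|\Map_\Lambda(T,X)|,\qquad J_f(X)=\sum_{S}f(S),$$
where $S$ runs over the invariant $p$-element subsets of $X$. The trace on an algebra of functions is the sum of the values, so
$$\Tr(f)=\sum_Tf(T),\qquad \Tr(fP)(X)=\sum_Tf(T)\,|\Map_\Lambda(T,X)|,$$
with one term for each isomorphism class of $T$.

A $\Lambda$-set with $p$ elements is trivial or transitive, and the character of $f$ vanishes on the trivial one because $f$ is reduced. So only transitive sets contribute to these sums. Let $T$ be transitive, and let $N_T(X)$ be the number of orbits of $X$ isomorphic to $T$. An equivariant map $T\to X$ is either constant or an isomorphism onto an orbit, and $T$ has $p$ automorphisms. Thus
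$$|\Map_\Lambda(T,X)|=|X^\Lambda|+p\,N_T(X).$$
Multiplying by $f(T)$ and summing over $T$ gives $\Delta(X)=0$. Hence $\Delta(\iota_m)=0$ for all $m$.

To pass to $Q_0S^0$, we note that $\Delta$ is an additive operation. Indeed, $h$ and $J_f$ are loop maps. By the binomial formula for power operations \cite[Chapter VIII]{bmms}, $P(z+z')-P(z)-P(z')$ is a sum of transfers from the subgroups $\Sigma_a\times\Sigma_{p-a}$ with $0<a<p$. These have order prime to $p$, so $f$ restricts to zero on them and annihilates the transfers. Therefore $fP$ is additive too.

It follows that $\Delta(\iota_m-m)=\Delta(\iota_m)-m\Delta(\iota_1)=0$. Since $E^{-1}(B\Sigma_m)=0$, the Barratt-Priddy-Quillen theorem and the Milnor sequence give $E^0(Q_0S^0)=\lim_mE^0(B\Sigma_m)$. So $\Delta$ vanishes on $Q_0S^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By Proposition \ref{identity}, equation \eqref{ell} and Lemma \ref{zero},
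$$0=\ell(\Delta)=\Tr(f\,\ell(P))-\Tr(f)-p\,jh^*(f)=-\Tr(f)-p\,jh^*(f).$$
The theorem follows, because $E^*$ has no $p$-torsion and $f(0)=0$.
\end{proof}

\section{The homological Hopf invariant at height two}\label{series}

From here on $n=2$ and $p$ is odd. A cohomology class $a$ of a spectrum $X$ gives a map $E\wedge X\wedge M_2\mathbb{S}\to E\wedge M_2\mathbb{S}$, up to a shift, and hence a map $\langle a,-\rangle:E_*M_2X\to\mathcal{M}$. By naturality,
\begin{equation}\label{pair}
\langle y^m,jh_*\mu\rangle=jh^*(y^m)\cdot\mu\qquad\text{for }\mu\in\mathcal{M}.
\end{equation}
These pairings determine the filtration and the detecting class.

\begin{lem}\label{detect}
Suppose that $\zeta\in E_*M_2B$ has a lift to $E_*M_2B^{(m)}$ whose image $\bar\zeta\in E_*M_2W_m\subset\mathcal{M}$ is nonzero. Then $m$ is the largest integer with $\langle y^m,\zeta\rangle\neq0$, and $\bar\zeta=\langle y^m,\zeta\rangle$.
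\end{lem}
\begin{proof}
On $B^{(m)}$, the class $y^r$ is zero for $r>m$ and is the pinch map for $r=m$, as we saw in Section \ref{cells}.
\end{proof}

\begin{prop}\label{top}
Let $j\geq1$ be divisible by $p^i$, and put $N=pj+i+1$. Modulo $(p^{i+1},v_1^j)$ we have
$$jh^*(y^N)\equiv p^iv_1^{j-i-1}v_2^{-j},\qquad jh^*(y^m)\equiv0\quad\text{for }m>N.$$
\end{prop}
\begin{proof}
The law $F$ is $p$-typical and $p$ is odd, so $a+_F(-a)=0$. Hence $a+_Fa'$ is $a+a'$ times a series with constant term $1$. Apply this to $[p](\xi)\equiv v_1\xi^p+_Fv_2\xi^{p^2}\pmod p$. It shows that, modulo $p$, the series $q(x)$ is $v_1x+v_2x^{p+1}$ times a series with constant term $1$. Write $q=Uq_0$. By uniqueness in the Weierstrass preparation theorem,
$$q_0(x)\equiv x^{p+1}+v_2^{-1}v_1x\quad\text{and}\quad U(0)\equiv v_2\pmod p.$$
Also $q_0(0)=p/U(0)$. We can therefore write
$$g(t):=\prod_\nu(1+x_\nu t)=t^{p+1}q_0(-1/t)=1-w,$$
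where
$$w=v_2^{-1}\bigl(v_1t^p-p\,b(t)\bigr)$$
and $b$ is a polynomial of degree $p+1$, with no constant term and with leading coefficient congruent to $1$ modulo $p$. Theorem \ref{trace} now gives
\begin{equation}\label{gen}
\sum_{m\geq1}jh^*(y^m)\,t^m=\frac{tg'(t)}{p\,g(t)}=v_2^{-1}\bigl(tb'(t)-v_1t^p\bigr)\cdot\sum_{r\geq0}w^r.
\end{equation}
The factor in front of the last sum has degree $p+1$, and its leading coefficient is congruent to $v_2^{-1}$ modulo $p$.

Now reduce modulo $(p^{i+1},v_1^j)$. Elements that agree modulo $p$ have $p^i$-th powers that agree modulo $p^{i+1}$. Thus $w^j\equiv(v_2^{-1}v_1t^p)^j\equiv0$, and the sum stops at $r=j-1$. In the expansion of $w^r$, a nonzero term has at most $i$ factors $p\,b(t)$, so $w^r$ has degree at most $pr+i$. Hence $\sum_rw^r$ has degree at most $p(j-1)+i$, and its coefficient in this degree is
$$\binom{j-1}{i}(-p)^i\,v_1^{j-i-1}v_2^{1-j}\equiv p^iv_1^{j-i-1}v_2^{1-j}.$$
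For the last step, $i<p^i$ and $p^i\mid j$ imply that $\binom{j-1}{i}=\prod_{a=1}^i(j/a-1)\equiv(-1)^i$ modulo $p$. Multiplying the two factors in \eqref{gen} finishes the proof, since $(p+1)+p(j-1)+i=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
Let $z\equiv v_2^k$ modulo $(p,v_1^{i+1})$, and put $\zeta=jh_*(z/p^{i+1}v_1^j)$. By \eqref{pair} and Proposition \ref{top},
\begin{equation}\label{value}
\langle y^N,\zeta\rangle=\frac{zv_2^{-j}}{pv_1^{i+1}}=\frac{v_2^{k-j}}{pv_1^{i+1}}\neq0,\qquad\langle y^m,\zeta\rangle=0\quad\text{for }m>N.
\end{equation}
In particular $\zeta\neq0$. Apply Lemma \ref{detect} to a lift of $\zeta$ to the least possible $B^{(m)}$.
\end{proof}

\section{The stable Hopf invariant of the $\beta$ family}\label{beta}

Assume that $p\geq5$. Sparseness lets us work with Hurewicz images.

\begin{lem}\label{sparse}
Let $Y$ be $M_2\mathbb{S}$ or $M_2W_m$. In degrees congruent to $-2$ modulo $|v_1|$, the Hurewicz map identifies $\pi_*Y$ with the primitives of $E(2)_*Y$. In particular, $\pi_*Y\to E_*Y$ is injective in these degrees.
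\end{lem}
\begin{proof}
Here $E(2)$ is Johnson-Wilson theory. The Adams spectral sequence based on it converges for $E(2)$-local spectra \cite{hs99}. The comodule $E(2)_*Y$ is $E(2)_*/(p^\infty,v_1^\infty)$ or $E(2)_*/(p,v_1^\infty)$, shifted into degrees congruent to $-2$ modulo $|v_1|$, and it injects into $E_*Y$. It is built from shifts of $E(2)_*/(p,v_1)$ by extensions and increasing unions. By Morava's vanishing theorem \cite[Chapter 6]{rav86}, $\Ext^s$ of the last comodule is zero for $s>4$ when $p\geq5$.

So $\Ext^{s,t}(E(2)_*Y)$ vanishes unless $s\leq4$ and $t\equiv-2$ modulo $|v_1|$. As $|v_1|\geq8$, there are no differentials, and only $s=0$ contributes to the stems in question.
\end{proof}

The primitives for $M_2\mathbb{S}$ were found by Miller, Ravenel and Wilson \cite[Theorem 6.1]{mrw}. In $E(2)_*$, their numerators are the powers of
\begin{align*}
z_0&=v_2,\qquad z_1=v_2^p,\qquad z_2=z_1^p-v_1^{p^2-1}v_2^{p^2-p+1},\\
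z_r&=z_{r-1}^p-2v_1^{(p+1)(p^{r-1}-1)}v_2^{p^r-p^{r-1}+1}\qquad(r\geq3).
\end{align*}
Put $a_0=1$ and $a_r=p^r+p^{r-1}-1$ for $r\geq1$. For $k=sp^r$ with $p\nmid s$, the element $\beta_{k/j,i}$ is the homotopy class with Hurewicz image
$$\frac{z_r^s}{p^iv_1^j},\qquad\text{where}\quad1\leq i\leq r+1,\quad p^{i-1}\mid j,\quad 1\leq j\leq a_{r-i+1}.$$
For $k=0$ the image is $1/p^iv_1^j$, where $i,j\geq1$ and $p^{i-1}\mid j$. As usual, $\beta_{k/j}=\beta_{k/j,1}$.

By induction, $z_r\equiv v_2^{p^r}$ modulo $(p,v_1^{r+1})$. So the numerator of $\beta_{k/j,i}$ is congruent to $v_2^k$ modulo $(p,v_1^i)$. Moreover, $p^{i-1}$ divides $k-j$, and $i\leq a_{i-1}$. Hence $\beta_{k-j/i}$ is defined, and the same congruence shows that its Hurewicz image is $v_2^{k-j}/pv_1^i$.

\begin{proof}[Proof of Theorem \ref{homotopy}]
Let $\gamma=jh_*\beta_{k/j,i}\in\pi_*M_2B$. Its degree is congruent to $-2$ modulo $|v_1|$. Its Hurewicz image $\zeta$ satisfies \eqref{value} with $i-1$ in place of $i$, so $\gamma\neq0$.

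Choose a lift of $\gamma$ to $\pi_*M_2B^{(m)}$ with $m$ least. The image of this lift in $\pi_*M_2W_m$ is nonzero, and by Lemma \ref{sparse} it stays nonzero in $E_*M_2W_m$. Lemma \ref{detect} and \eqref{value} now show that $m=pj+i$, and that the projection of the lift to the top cell has Hurewicz image $v_2^{k-j}/pv_1^i$. By Lemma \ref{sparse} again, this projection is $\beta_{k-j/i}$.

Finally, $\gamma$ does not lift to the skeleton of dimension $m|v_1|-1$, since $y^m$ vanishes there and $\langle y^m,\zeta\rangle\neq0$.
\end{proof}

\end{document}
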